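\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\sle}{\sigma_{\mathrm{le}}}
\newcommand{\sap}{\sigma_{\mathrm{ap}}}
\DeclareMathOperator{\hh}{h}
\DeclareMathOperator{\rr}{r}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem*{question}{Question}

\title[Joint quasitriangularity]{Joint quasitriangularity and the Apostol--Foia\c{s}--Voiculescu theorem in several variables}
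\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Apostol, Foia\c{s} and Voiculescu, the Fredholm index is the only obstruction to the quasitriangularity of a Hilbert space operator. We show that this fails for commuting tuples. There is a commuting pair $T$ that is not jointly quasitriangular, although every polynomial in $T$ is normal plus compact and $T\oplus T$ is jointly quasitriangular. In the positive direction, we prove that a commuting tuple is jointly quasitriangular whenever its Taylor spectrum lies in a certain hull of its left essential spectrum. For tuples without eigenvalues of finite multiplicity, this yields a spectral characterization as soon as that hull agrees with the rational hull.
\end{abstract}
\maketitle

\section{Introduction}

Let $T=(T_1,\ldots,T_d)$ be a tuple of bounded linear operators on a separable, infinite-dimensional Hilbert space $H$. We say that $T$ is (jointly) \emph{quasitriangular} if there are finite-rank orthogonal projections $(P_n)$ converging strongly to $I$ such that
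\begin{equation}\label{Eq:QT}
\lim_{n\to\infty}\|(I-P_n)T_jP_n\|=0,\quad 1\leq j\leq d.
\end{equation}
When the operators commute, we write $\sigma(T)$ for the Taylor spectrum and $\sap(T)$ for the joint approximate point spectrum. The \emph{left essential spectrum} $\sle(T)$ consists of those $\lambda\in\bC^d$ for which there is an orthonormal sequence $(e_n)$ with $(T_j-\lambda_j)e_n\to0$ for every $j$.

For a single operator, quasitriangularity was introduced by Halmos \cite{Halmos}. Douglas--Pearcy \cite{DP} observed that it is ruled out if some translate $T-\lambda$ is semi-Fredholm with negative index. The converse is the theorem of Apostol--Foia\c{s}--Voiculescu \cite{AFV}, one of the foundations of operator approximation theory. It implies that an operator which is not quasitriangular has a non-trivial hyperinvariant subspace.

Much less is known in several variables. The closest earlier work of which we are aware is that of Salinas \cite{Salinas}, who studied joint quasitriangularity through extensions of $\rC^*$-algebras, and that of Curto--Herrero \cite{CH} on joint similarity orbits. The former is suited to essentially normal tuples, and the latter treats in particular commuting tuples with totally disconnected spectrum. We know of no earlier spectral criterion that applies to general commuting tuples.

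If $T$ is quasitriangular, then so is every polynomial in $T$, and by \cite{AFV} this last property is a condition on indices. The problem of extending the one-variable theorem thus takes the following form.

\begin{question}
Let $T$ be a commuting tuple such that $p(T)$ is quasitriangular for every polynomial $p$. Must $T$ be quasitriangular?
\end{question}

We show that the answer is negative in general, and affirmative for a large class of tuples. Our first goal, pursued in Section \ref{S:criterion}, is a sufficient spectral condition. Given a compact set $K\subset\bC^d$, its rational hull is
\[
\rr(K)=\{\lambda\in\bC^d: p(\lambda)\in p(K)\text{ for every polynomial }p\}.
\]
This hull contains every Riemann surface whose boundary lies in $K$ and is null-homologous there (see \cite{Stolz}, \cite{DS}). In Subsection \ref{SS:hull}, we use such surfaces to define the \emph{homological hull} $\hh(K)$, which satisfies $K\subset\hh(K)\subset\rr(K)$. Our first main result combines Theorem \ref{T:main} and Corollary \ref{C:cases}.

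\begin{theoremx}\label{T:A}
Let $T$ be a commuting tuple such that every point of $\sigma(T)$ outside $\hh(\sle(T))$ is isolated in $\sigma(T)$. Then, $T$ is quasitriangular. This applies in each of the following cases:
\begin{enumerate}[{\rm (a)}]
\item $\sigma(T)=\sle(T)$,
\item each $\sigma(T_j)$ has zero area,
\item $d\geq2$ and $\sle(T)$ contains the topological boundary of $\sigma(T)$.
\end{enumerate}
\end{theoremx}

No essential normality is assumed. Case (c) is false for $d=1$, as the unilateral shift shows. For $d\geq2$ it covers the coordinate multipliers on the Hardy space of the ball, despite their non-zero Taylor index.

The condition in Theorem \ref{T:A} is often necessary as well (Theorem \ref{T:equiv} and Corollary \ref{C:inv}).

\begin{theoremx}\label{T:B}
Let $T$ be a commuting tuple and put $K=\sle(T)$. Assume that $\hh(K)=\rr(K)$, as is the case when $K$ is rationally convex. If $T$ has no joint eigenvalue of finite multiplicity, then the following statements are equivalent.
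\begin{enumerate}[{\rm (i)}]
\item $T$ is quasitriangular.
\item $p(T)$ is quasitriangular for every polynomial $p$.
\item $\sigma(T)\subset\rr(K)$.
\end{enumerate}
Regardless of eigenvalues, if $T$ is not quasitriangular then it has a non-trivial hyperinvariant subspace.
\end{theoremx}

In Section \ref{S:torsion}, we answer the question in general (Theorem \ref{T:counter}).

\begin{theoremx}\label{T:C}
There is a commuting pair $T$ with the following properties.
\begin{enumerate}[{\rm (i)}]
\item For every square matrix polynomial $P$, both $P(T)$ and $P(T)^*$ are quasitriangular. For every scalar polynomial $p$, the operator $p(T)$ is normal plus compact.
\item $T\oplus T$ is quasitriangular.
\item $T$ is not quasitriangular.
\end{enumerate}
\end{theoremx}

The pairs $T$ and $T\oplus T$ have the same joint spectra, and square matrix polynomials in them have the same indices. Hence, no criterion involving only these data can characterize quasitriangularity. The obstruction is a torsion class. That torsion can obstruct quasidiagonality is known from the work of Brown \cite{Brown}. Here it is realized by two operators that commute exactly, and it obstructs even the one-sided condition \eqref{Eq:QT}.

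We do not obtain a description of all quasitriangular commuting tuples. In particular, we do not know whether the assumption $\hh(K)=\rr(K)$ can be removed from Theorem \ref{T:B}.

\section{A spectral criterion for quasitriangularity}\label{S:criterion}

\subsection{Preliminaries on quasitriangular tuples}
Given a finite-dimensional subspace $E\subset H$ with orthogonal projection $P_E$, we put
\[
\Delta_T(E)=\max_{j}\|(I-P_E)T_jP_E\|.
\]
Since $H$ is separable, $T$ is quasitriangular precisely when, given finitely many vectors and $\eps>0$, there is such a subspace within $\eps$ of each of the vectors and with $\Delta_T(E)<\eps$. Commuting normal tuples are quasitriangular, being norm limits of commuting normal tuples with finite spectrum. We record another standard fact.

\begin{lemma}\label{L:alg}
Let $(P_n)$ be finite-rank projections converging strongly to $I$, and let
\[
\fB=\{X\in B(H):\|(I-P_n)XP_n\|\to0\}.
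\]
Then, the following statements hold.
\begin{enumerate}[{\rm (i)}]
\item $\fB$ is a norm-closed unital algebra containing the compact operators.
\item If $X\in\fB$ is bounded below, then $X$ is invertible and $X^{-1}\in\fB$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) This is routine.

(ii) For large $n$, the operators $P_nXP_n$ are uniformly bounded below on the finite-dimensional spaces $P_nH$, so they have uniformly bounded inverses $Y_n$ there. We have $XY_nP_n-P_n=(I-P_n)XP_nY_nP_n\to0$ in norm. Thus, $X$ has dense range and is invertible. Moreover $\|Y_nP_n-X^{-1}P_n\|\to0$, so $X^{-1}\in\fB$.
\end{proof}

We use freely that for a commuting tuple the sets $\sle(T)\subset\sap(T)\subset\sigma(T)$ are compact and non-empty, and that each obeys the polynomial spectral mapping theorem. Points of $\sap(T)\setminus\sle(T)$ are joint eigenvalues of finite multiplicity. See \cite{Muller} for these facts.

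\subsection{Homological convexity}\label{SS:hull}
Let $K\subset\bC^d$ be compact and let $K_\eps$ denote its open $\eps$-neighbourhood. Let $R$ be a compact bordered Riemann surface, possibly disconnected, with no closed component. A continuous map $\phi:R\to\bC^d$, holomorphic in the interior, is an \emph{$\eps$-curve for $K$} if $\phi(\partial R)\subset K_\eps$ and $\phi_*[\partial R]=0$ in $H_1(K_\eps;\bZ)$.

We call $K$ \emph{homologically convex} if for each $\lambda\notin K$ there is $\eps>0$ such that no $\eps$-curve for $K$ passes within $\eps$ of $\lambda$. We let $\hh(K)$ be the intersection of all homologically convex compact sets containing $K$.

\begin{lemma}\label{L:hull}
Let $K\subset\bC^d$ be compact. Then, the following statements hold.
\begin{enumerate}[{\rm (i)}]
\item $\hh(K)\subset\rr(K)$.
\item If $d\geq2$, then $\hh(K)$ contains every bounded component of $\bC^d\setminus K$.
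\end{enumerate}
\end{lemma}
\begin{proof}
(i) We check that $L=\rr(K)$ is homologically convex. Given $\lambda\notin L$, there is a polynomial $p$ with $p(\lambda)\notin p(K)=p(L)$. Choose $\eps>0$ such that $p(\mu)\notin p(L_\eps)$ whenever $|\mu-\lambda|<\eps$. Let $\phi$ be an $\eps$-curve for $L$. For such $\mu$, the polynomial $p-p(\mu)$ has no zero in $L_\eps$, so its winding number along the null-homologous cycle $\phi_*[\partial R]$ is $0$. By the argument principle, $\mu\notin\phi(R)$.

(ii) Let $\lambda$ lie in a bounded component $O$, and let $\eps>0$ be small. Choose a smoothly bounded compact region $O'\subset O$, with $\lambda$ in its interior, such that $\partial O'\subset K_\eps$. For $a\in\bC^d$, consider the half-space of real dimension three
\[
\Pi=\{a+(z,t,0,\ldots,0):z\in\bC,\ t\geq0\},
\]
whose boundary $\ell$ is a complex line. By Sard's theorem, we may choose $a\in O'$ within $\eps$ of $\lambda$ so that both $\Pi$ and $\ell$ are transverse to $\partial O'$. Then $R=\ell\cap O'$ contains $a$, and $\partial R$ bounds the oriented surface $\Pi\cap\partial O'\subset K_\eps$. The inclusion of $R$ is therefore an $\eps$-curve for every compact set containing $K$. Hence $\lambda\in\hh(K)$.
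\end{proof}

\subsection{Nearly subnormal matrix models}
Let $K\subset\bC^d$ be compact and let $\eps>0$. We denote by $\cS(K,\eps)$ the class of tuples $A=(A_1,\ldots,A_d)$ on finite-dimensional Hilbert spaces for which there are a commuting normal tuple $N$ with $\sigma(N)\subset K$ and an isometry $V$ satisfying
\begin{equation}\label{Eq:S}
\|N_jV-VA_j\|<\eps,\quad 1\leq j\leq d.
\end{equation}
The matrices $A_j$ are not required to commute.

\begin{lemma}\label{L:discrete}
The following statements hold.
\begin{enumerate}[{\rm (i)}]
\item In \eqref{Eq:S}, we may take $N$ to act on a finite-dimensional space.
\item If $K,L$ are compact and $K\subset L_\delta$, then $\cS(K,\eps)\subset\cS(L,\eps+\delta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), replace $N$ by $\psi(N)$, where $\psi:K\to K$ is a Borel map with finite range that is uniformly close to the identity. The range of $V$ then lies in a finite-dimensional reducing subspace. For (ii), use instead a map $\psi:K\to L$ with finite range such that $|\psi(z)-z|<\delta$.
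\end{proof}

We now recall the integral formula for the Taylor functional calculus; see \cite[Section 30]{Muller} or \cite[Chapter III]{Vas}. Let $T$ be a commuting tuple. Let $\Lambda$ be the exterior algebra on $s_1,\ldots,s_d,d\ol z_1,\ldots,d\ol z_d$, with its usual inner product. For functions $f$ with values in $\Lambda\otimes H$, put
\[
Df=\sum_{j=1}^d s_j\wedge(z_j-T_j)f+\sum_{j=1}^d d\ol z_j\wedge\frac{\partial f}{\partial\ol z_j}.
\]
If $f$ has compact support, let $\pi(f)\in H$ be the Lebesgue integral of the coefficient $f_0$ of $d\ol z_1\wedge\cdots\wedge d\ol z_d$ in $f$.

Fix an open set $\Omega\supset\sigma(T)$ and a vector $x\in H$. The constant form $\xi=s_1\wedge\cdots\wedge s_d\otimes x$ can be written as $Du$ on $\bC^d\setminus\sigma(T)$, with $u$ smooth. Let $\chi$ be a smooth function with compact support in $\Omega$ that equals $1$ near $\sigma(T)$, and put $f=\xi-D((1-\chi)u)$. The formula says that $g(T)x=c_d\,\pi(gf)$ for $g$ holomorphic on $\Omega$, where $c_d\neq0$ is a constant. We only need the case $g=1$: there is a smooth function $f_x$ with compact support in $\Omega$ such that
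\begin{equation}\label{Eq:CW}
Df_x=0\quad\text{and}\quad\pi(f_x)=x.
\end{equation}

The next result is the main technical step. Sobolev spaces were used to model operators by Putinar \cite{Putinar}, and \eqref{Eq:super} below is the superapproximation estimate of finite element theory \cite{NS}.

\begin{theorem}\label{T:model}
Let $T$ be a commuting tuple and let $\Omega$ be a bounded open set containing $\sigma(T)$. Let $x_1,\ldots,x_m\in H$ and $\eps>0$. Then, there are a tuple $A\in\cS(\ol\Omega,\eps)$ on a space $G$, a linear map $J:G\to H$ and vectors $g_1,\ldots,g_m\in G$ such that
\[
\|T_jJ-JA_j\|<\eps,\quad \|g_i\|<\eps\quad\text{and}\quad\|Jg_i-x_i\|<\eps
\]
for all $i$ and $j$.
\end{theorem}
\begin{proof}
Let $\cW$ consist of the $\Lambda\otimes H$-valued Sobolev functions with compact support in $\Omega$, normed by $\|f\|_{\cW}^2=\|f\|_2^2+\|\nabla f\|_2^2$. Then, $D$ is bounded from $\cW$ to $L^2$, and $D(z_jf)=z_jDf$.

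The coefficient of $s_j\wedge d\ol z_1\wedge\cdots\wedge d\ol z_d$ in $Df$ is the sum of $(z_j-T_j)f_0$ and of first derivatives of other coefficients of $f$. These derivatives integrate to $0$, so
\begin{equation}\label{Eq:defect}
\|T_j\pi(f)-\pi(z_jf)\|\leq|\Omega|^{1/2}\|Df\|_2,\quad f\in\cW.
\end{equation}

Choose $f_{x_1},\ldots,f_{x_m}$ as in \eqref{Eq:CW}. Put $\eta=\min\{1,\eps/2\}$. Choose $t>0$, and then $M>0$, such that
\[
\max_i\|f_{x_i}\|_{\cW}<t\eps\quad\text{and}\quad t|\Omega|^{1/2}<M\eps.
\]
For $f\in\cW$, define
\[
Vf=(f,\ MDf,\ \eta\nabla f)\quad\text{and}\quad Jf=t\,\pi(f).
\]
The map $V$ takes values in a vector-valued $L^2$ space over $\Omega$, on which we let $N_j$ be multiplication by $z_j$. The Hilbertian norm $\|f\|_*=\|Vf\|$ is equivalent to $\|\cdot\|_{\cW}$. Since $N_jVf-V(z_jf)=(0,0,-\eta f\,\nabla z_j)$, we find using \eqref{Eq:defect} that
\begin{equation}\label{Eq:graph}
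\|N_jVf-V(z_jf)\|\leq\sqrt2\,\eta\|f\|_*,\qquad
\|T_jJf-J(z_jf)\|\leq\frac{t|\Omega|^{1/2}}{M}\|f\|_*.
\end{equation}
Both constants are less than $\eps$. Moreover, because $Df_{x_i}=0$, we have
\begin{equation}\label{Eq:vectors}
\|f_{x_i}/t\|_*<\eps\quad\text{and}\quad J(f_{x_i}/t)=x_i.
\end{equation}

It remains to pass to a finite-dimensional subspace. Let $0<\delta<1$. For $\nu$ in the grid $\delta\bZ^{2d}\subset\bC^d$, let $\psi_\nu$ be the continuous function that is affine in each real variable on each cube of the grid, equals $1$ at $\nu$, and vanishes at the other grid points. Put
\[
g_i=t^{-1}\sum_\nu\psi_\nu f_{x_i}(\nu).
\]
Since $f_{x_i}$ is smooth, $g_i\to f_{x_i}/t$ in $\cW$ as $\delta\to0$. Let $G$ be spanned by the functions $\psi_\nu v$, where $\psi_\nu$ is supported in $\Omega$ and $v$ is one of the finitely many values of the $f_{x_i}$ on the grid. Equip $G$ with the norm $\|\cdot\|_*$. This is a finite-dimensional space, which contains each $g_i$ when $\delta$ is small. Define
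\[
A_jf=\sum_\nu\nu_j\psi_\nu f(\nu),\quad f\in G,
\]
where $\nu_j$ is the $j$-th complex coordinate of $\nu$. We claim that
\begin{equation}\label{Eq:super}
\|z_jf-A_jf\|_{\cW}\leq C\delta\|\nabla f\|_2,\quad f\in G.
\end{equation}
Here and below, $C$ denotes constants that depend only on $d$.

To see this, fix a cube $Q$ of the grid and one of its vertices $\mu$. Since $\sum_\nu(z_j-\nu_j)\psi_\nu=0$, on $Q$ we have
\[
z_jf-A_jf=\sum_{\nu\in Q}(z_j-\nu_j)\psi_\nu\cdot(f(\nu)-f(\mu)).
\]
The functions $(z_j-\nu_j)\psi_\nu$ and their gradients are bounded by $C$. Moreover,
\[
|Q|\sum_{\nu\in Q}\|f(\nu)-f(\mu)\|^2\leq C\delta^2\int_Q\|\nabla f\|^2.
\]
For scalar $f$ this follows from scaling and the equivalence of norms in finite dimensions, and the general case follows upon summing over an orthonormal basis. Summing over all cubes gives \eqref{Eq:super}.

The numbers $\eta,t,M$ do not depend on $\delta$. Thus, for $\delta$ small enough, \eqref{Eq:graph}, \eqref{Eq:vectors} and \eqref{Eq:super} yield all the required inequalities.
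\end{proof}

\subsection{Moving the models to a smaller set}
Given a compact set $K\subset\bC^d$, let $K^\sharp$ consist of those $\lambda\in\bC^d$ with the following property: for each $\eps>0$, there are $B\in\cS(K,\eps)$ and a unit vector $k$ such that $B_j^*k=\ol{\lambda_j}k$ for every $j$. This set is bounded and contains $K$. Adding small scalars to the $B_j$ shows that it is closed.

\begin{lemma}\label{L:sweep}
Let $A\in\cS(K^\sharp,\eps)$ act on $G$. Then, there is $\widehat A\in\cS(K,2\eps)$ acting on a space $\widehat G\supset G$ such that $P_G\widehat A_j=A_jP_G$ for every $j$. In particular, $(K^\sharp)^\sharp=K^\sharp$.
\end{lemma}
\begin{proof}
Choose $N$ and $V:G\to G'$ as in \eqref{Eq:S}, with $G'$ finite-dimensional. Let $e_1,\ldots,e_r$ be an orthonormal basis of $G'$ consisting of joint eigenvectors of $N$, with eigenvalues $\lambda^1,\ldots,\lambda^r\in K^\sharp$. For each $\lambda^i$, choose $B^i\in\cS(K,\eps)$ and $k_i$ as in the definition of $K^\sharp$.

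Identifying $e_i$ with $k_i$, we may view $B=\bigoplus_iB^i\in\cS(K,\eps)$ as acting on a space $G'\oplus G''$, where $P_{G'}B_j=N_jP_{G'}$. Put $\widehat G=G\oplus G''$ and $\widehat V=V\oplus I$, and define
\[
\widehat A_jg=A_jP_Gg\oplus P_{G''}B_j\widehat Vg,\quad g\in\widehat G.
\]
Then, $B_j\widehat V-\widehat V\widehat A_j=(N_jV-VA_j)P_G$ has norm less than $\eps$. Composing $\widehat V$ with the isometry associated to $B$, we see that $\widehat A\in\cS(K,2\eps)$. The last statement holds because $\widehat A_j^*|_G=A_j^*$.
\end{proof}

To produce points of $K^\sharp$, we use two results of Brown--Douglas--Fillmore \cite{BDF1}, \cite{BDF2}. First, $\Ext$ is a homotopy invariant covariant functor from compact metric spaces to abelian groups. Second, for a compact planar set $X$, an extension of $\rC(X)$ is trivial if every invertible function has index $0$.

\begin{lemma}\label{L:BDF}
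Let $C$ be a finite disjoint union of copies of $\bT$. Let $Q$ be an orthogonal projection on $L^2(C)$ that differs from the direct sum of the Riesz projections by a compact operator. Let $X\subset\bC^d$ be compact, and let $\gamma:C\to X$ be continuous with $\gamma_*[C]=0$ in $H_1(X;\bZ)$. Let $N$ be a commuting normal tuple with $\sigma(N)=\sle(N)=X$. Then, the tuple
\[
\left(QM_{\gamma_j}|_{QL^2(C)}\oplus N_j\right)_{j=1}^d
\]
is a compact perturbation of a commuting normal tuple. In particular, it is quasitriangular.
\end{lemma}
\begin{proof}
Since $\gamma$ is null-homologous, it extends to a continuous map $\psi:\Sigma\to X$, where $\Sigma$ is a compact oriented surface with boundary $C$ and no closed component. Modulo compact operators, the map
\[
u\mapsto QM_{u|_C}|_{QL^2(C)}\oplus M_u\in B(QL^2(C)\oplus L^2(\Sigma))
\]
is an injective $*$-homomorphism on $\rC(\Sigma)$, so it defines a class $\tau\in\Ext(\Sigma)$. The index of an invertible function $u$ is minus its winding number along $\partial\Sigma$, which is $0$. Since $\Sigma$ is homotopy equivalent to a compact planar set, $\tau=0$. Our tuple is essentially normal with class $\psi_*\tau=0$ in $\Ext(X)$, which is the first assertion. The second follows from Lemma \ref{L:alg}.
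\end{proof}

\begin{proposition}\label{P:sharp}
For every compact set $K\subset\bC^d$, we have $\hh(K)\subset K^\sharp$.
\end{proposition}
\begin{proof}
It suffices to show that $L=K^\sharp$ is homologically convex. Assume that for each $\eps>0$ there are an $\eps$-curve $\phi:R\to\bC^d$ for $L$ and a point $a\in R$ with $|\phi(a)-\lambda|<\eps$. We may take $a$ in the interior of $R$. By Lemma \ref{L:sweep}, we only need to show that $\lambda\in L^\sharp$.

Parametrize the components of $\partial R$ analytically by $\bT$, respecting orientation. Let $H^2(R)$ be the closure in $L^2(\partial R)$ of the continuous functions on $R$ that are holomorphic in the interior, and let $Q$ be the orthogonal projection onto it. A Cauchy kernel on an open Riemann surface containing $R$ \cite{BS} gives a bounded idempotent $Q'$ with range $H^2(R)$. It differs from the direct sum of the Riesz projections by an integral operator with smooth kernel. As in \cite{KS}, it follows that $Q-Q'=Q(Q'^*-Q')$ is compact. The Cauchy formula also shows that evaluation at $a$ is bounded on $H^2(R)$. Let $k$ be the corresponding normalized kernel vector.

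Choose a compact set $X\subset L_\eps$ in which $\phi_*[\partial R]$ is null-homologous, and choose $N$ as in Lemma \ref{L:BDF}. The tuple $Y$ given by $Y_j=M_{\phi_j}|_{H^2(R)}\oplus N_j$ is then quasitriangular. It has a commuting normal extension with spectrum $X$, and $Y_j^*k=\ol{\phi_j(a)}k$.

Choose a finite-dimensional subspace $E$ close to $k$ with $\Delta_Y(E)$ small. Upon moving $E$ by a unitary close to $I$, we may assume that $k\in E$ and $\Delta_Y(E)<\eps$. The compression $B$ of $Y$ to $E$ lies in $\cS(X,\eps)\subset\cS(L,2\eps)$, and $B_j^*k=\ol{\phi_j(a)}k$. Hence, the tuple $B+\lambda-\phi(a)$ lies in $\cS(L,3\eps)$ and its adjoint has $\ol\lambda$ as a joint eigenvalue. Since $\eps$ is arbitrary, $\lambda\in L^\sharp$.
\end{proof}

\subsection{The criterion and its consequences}
We can now assemble the pieces.

\begin{theorem}\label{T:main}
Let $T$ be a commuting tuple and put $K=\sle(T)$. Assume that every point of $\sigma(T)\setminus\hh(K)$ is isolated in $\sigma(T)$. Then, $T$ is quasitriangular.
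\end{theorem}
\begin{proof}
Fix $y_1,\ldots,y_m\in H$ and $\eps>0$, and put $\Omega=(K^\sharp)_\eps$. By Proposition \ref{P:sharp}, the compact set $\sigma(T)\setminus\Omega$ consists of isolated points of $\sigma(T)$, so it is finite. The Taylor functional calculus splits $H$ as a direct sum $H_0\dotplus H_1$ of closed invariant subspaces, on which $T$ has spectra $\sigma(T)\setminus\Omega$ and $\sigma(T)\cap\Omega$ respectively. The space $H_0$ is finite-dimensional, for otherwise $\sle(T|_{H_0})$ would be a non-empty subset of $K\setminus\Omega$.

Let $x_i$ be the component of $y_i$ in $H_1$. Apply Theorem \ref{T:model} to $T|_{H_1}$ to obtain $A,G,J$ and $g_1,\ldots,g_m$. By Lemma \ref{L:discrete}, we have $A\in\cS(K^\sharp,3\eps)$. Let $\widehat A\in\cS(K,6\eps)$ be given by Lemma \ref{L:sweep}. There are a commuting normal tuple $N$ on a finite-dimensional space $G'$, with $\sigma(N)\subset K$, and an isometry $V:\widehat G\to G'$ such that $\|N_jV-V\widehat A_j\|<6\eps$.

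Each joint eigenvalue of $N$ lies in $\sle(T)$, so it admits approximate eigenvectors for $T$ that are orthogonal to any given finite-dimensional subspace. Choosing such vectors one at a time, we obtain an isometry $W:G'\to H$, with range orthogonal to $H_0+JG$, such that $\|T_jW-WN_j\|<\eps$ for every $j$. Define
\[
\Phi=JP_G+WV:\widehat G\to H\quad\text{and}\quad E=H_0+\Phi\widehat G.
\]
Since $P_G\widehat A_j=A_jP_G$, we have $\|T_j\Phi-\Phi\widehat A_j\|<8\eps$.

Let $e=x+\Phi g$, where $x\in H_0$ and $g\in\widehat G$. By orthogonality, $\|e\|\geq\|WVg\|=\|g\|$. Since $T_jx+\Phi\widehat A_jg\in E$, we find
\[
\operatorname{dist}(T_je,E)\leq8\eps\|g\|\leq8\eps\|e\|.
\]
Thus $\Delta_T(E)\leq8\eps$. Finally,
\[
\operatorname{dist}(y_i,E)\leq\|x_i-\Phi g_i\|\leq\|x_i-Jg_i\|+\|g_i\|<2\eps.\qedhere
\]
\end{proof}

\begin{corollary}\label{C:cases}
A commuting tuple $T$ is quasitriangular in each of the following cases:
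\begin{enumerate}[{\rm (a)}]
\item $\sigma(T)=\sle(T)$,
\item each $\sigma(T_j)$ has zero area,
\item $d\geq2$ and $\partial\sigma(T)\subset\sle(T)$.
\end{enumerate}
\end{corollary}
\begin{proof}
We verify the assumption of Theorem \ref{T:main}, with $K=\sle(T)$. In case (a) there is nothing to prove.

(b) Put $X=\prod_j\sigma(T_j)\supset\sigma(T)$. By the Hartogs--Rosenthal and Stone--Weierstrass theorems, the quotients $p/q$ of polynomials with $q$ zero-free on $X$ are dense in $\rC(X)$. Given $\lambda\in\sigma(T)\setminus K$, choose such a quotient $f$ with $|f|<1$ on $K$ and $|f(\lambda)|>1$. For $|\mu|\geq1$, the polynomial $p-\mu q$ has no zero on $K$, so $f(T)-\mu$ is left semi-Fredholm. It is invertible for large $\mu$. Hence, the part of $\sigma(f(T))$ in $\{|\mu|\geq1\}$ is finite, and its Riesz subspace is finite-dimensional. The Riesz idempotent commutes with $T$, so $\sigma(T)$ is the union of a finite set and a compact set on which $|f|<1$. Thus, $\lambda$ is isolated.

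(c) Let $\lambda\in\sigma(T)\setminus K$. The component of $\bC^d\setminus K$ containing $\lambda$ misses $\partial\sigma(T)$, so it lies in $\sigma(T)$ and is bounded. Now apply Lemma \ref{L:hull}.
\end{proof}

We turn to necessity. The assumption on eigenvalues below holds for the infinite ampliation of any commuting tuple.

\begin{theorem}\label{T:equiv}
Let $T$ be a commuting tuple with no joint eigenvalue of finite multiplicity, and put $K=\sle(T)$. Consider the following statements.
\begin{enumerate}[{\rm (i)}]
\item $\sigma(T)\subset\hh(K)$.
\item $T$ is quasitriangular.
\item $p(T)$ is quasitriangular for every polynomial $p$.
\item $\sigma(T)\subset\rr(K)$.
\end{enumerate}
Then, ${\rm(i)}\Rightarrow{\rm(ii)}\Rightarrow{\rm(iii)}\Rightarrow{\rm(iv)}$. If $\hh(K)=\rr(K)$, all four are equivalent.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii)$\Rightarrow$(iii): Apply Theorem \ref{T:main} and Lemma \ref{L:alg}.

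(iii)$\Rightarrow$(iv): Assume that $\lambda\in\sigma(T)\setminus\rr(K)$. There is a polynomial $p$ that vanishes at $\lambda$ and has no zero on $K=\sap(T)$. By the spectral mapping theorems, $p(T)$ is bounded below but not invertible. By Lemma \ref{L:alg}, it is not quasitriangular.
\end{proof}

\begin{corollary}\label{C:inv}
Let $T$ be a commuting tuple such that $\hh(\sle(T))=\rr(\sle(T))$. If $T$ is not quasitriangular, then some non-trivial closed subspace is invariant for every operator commuting with $T_1,\ldots,T_d$.
\end{corollary}
\begin{proof}
The $T_j$ are not all scalar. If $T$ has a joint eigenvalue, we may thus take the corresponding eigenspace. Otherwise, statement (iv) of Theorem \ref{T:equiv} fails, and we take the range of the operator $p(T)$ from the previous proof.
\end{proof}

\section{An obstruction that the index does not detect}\label{S:torsion}

\subsection{Construction of the pair}
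Let $\Gamma\subset\bC$ be the union of the segment $[-2,2]$ and the circles $|w+3|=1$ and $|w-3|=1$. Define a continuous function $c:\Gamma\to\bC$ by
\[
c(-3+e^{i\theta})=c(3-e^{i\theta})=2e^{i\theta},\qquad
c(w)=2\max\{|w|-1,0\}\ \text{ for } w\in[-2,2].
\]
Put
\[
K=\{(z,w)\in\bC\times\Gamma:|z^2-c(w)|=1\}.
\]
Let $N=(N_1,N_2)$ be a diagonal pair whose joint eigenvalues form a dense subset of $K$, each having infinite multiplicity. Let $S$ be the unilateral shift on $H^2$, and let $g(\zeta)=\sqrt{2+\zeta}$. All square roots are principal. We define the commuting pair $T=(Z,W)$ by
\begin{equation}\label{Eq:pair}
Z=g(S)\oplus g(S^*)\oplus N_1\quad\text{and}\quad W=(-2I)\oplus2I\oplus N_2.
\end{equation}
Consider also the loops $\gamma_\pm:\bT\to K$ given by $\gamma_\pm(\zeta)=(g(\zeta),\pm2)$.

\begin{lemma}\label{L:homology}
We have $2[\gamma_-]=2[\gamma_+]$ in $H_1(K;\bZ)$.
\end{lemma}
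\begin{proof}
The loops $\zeta\mapsto(e^{i\theta/2}g(\zeta),3-e^{i\theta})$, for $0\leq\theta\leq2\pi$, lie in $K$. They join $\gamma_+$ to the loop $\zeta\mapsto(-g(\zeta),2)$. Letting $w$ decrease from $2$ to $3/2$, we infer that $2[\gamma_+]$ is the sum of the classes of the two loops $\zeta\mapsto(\pm\sqrt{1+\zeta},3/2)$. These meet at $\zeta=-1$, and their concatenation is the case $w=3/2$ of
\[
\theta\mapsto\left(e^{i\theta/2}\sqrt{1+c(w)e^{-i\theta}},\ w\right),\quad-\pi\leq\theta\leq3\pi.
\]
This formula defines a continuous family of loops in $K$ for $-3/2\leq w\leq3/2$. By symmetry, the loop at $w=-3/2$ represents $2[\gamma_-]$.
\end{proof}

\subsection{Almost commuting unitary matrices}
We require the invariant of Exel--Loring \cite{EL}. For unitary matrices $X,V$, write $\kappa(X,V)=XVX^*V^*$. When $\|XV-VX\|<1$, put
\[
\omega(X,V)=\frac1{2\pi i}\Tr\log\kappa(X,V).
\]

\begin{lemma}\label{L:omega}
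The following statements hold.
\begin{enumerate}[{\rm (i)}]
\item The function $\omega$ is integer-valued and locally constant.
\item If $\|XV-VX\|<1/2$ and $\|YV-VY\|<1/2$, then
\[
\omega(XY,V)=\omega(X,V)+\omega(Y,V).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The function $\omega$ is continuous, and $\det\kappa(X,V)=1$.

(ii) We have $\kappa(XY,V)=e^ae^b$, where $a=X(\log\kappa(Y,V))X^*$ and $b=\log\kappa(X,V)$. The function $t\mapsto\Tr\log(e^{ta}e^{tb})-t\Tr(a+b)$ is continuous on $[0,1]$, takes values in $2\pi i\bZ$, and vanishes at $0$. Hence it vanishes at $1$.
\end{proof}

\subsection{Failure of joint quasitriangularity}

\begin{theorem}\label{T:counter}
The pair $T=(Z,W)$ from \eqref{Eq:pair} has the following properties.
\begin{enumerate}[{\rm (i)}]
\item For every square matrix polynomial $P$, both $P(T)$ and $P(T)^*$ are quasitriangular. For every scalar polynomial $p$, the operator $p(T)$ is normal plus compact.
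\item $T\oplus T$ is quasitriangular.
\item $T$ is not quasitriangular.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) If $\det P$ has a zero on $K$, then $P(N)$ is not semi-Fredholm, and neither is $P(T)$. Otherwise, $P(N)$ is invertible. The other two summands of $P(T)$ are the Toeplitz operators with symbols $P(\gamma_-(\zeta))$ and $P(\gamma_+(\ol\zeta))$. Hence, $P(T)$ is Fredholm, with index
\[
\operatorname{wind}(\det P\circ\gamma_+)-\operatorname{wind}(\det P\circ\gamma_-).
\]
This is $0$ by Lemma \ref{L:homology}. The same applies to $P-\mu I$ for every $\mu\in\bC$, so the first assertion follows from \cite{AFV}. The operator $p(T)$ is essentially normal and all its Fredholm translates have index $0$, so the second follows from \cite{BDF1}.

(ii) Apply Lemma \ref{L:BDF} with $X=K$ and the normal pair $N\oplus N$, to two copies of $\gamma_-$ and two copies of $\zeta\mapsto\gamma_+(\ol\zeta)$. This cycle is null-homologous by Lemma \ref{L:homology}.

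(iii) Assume that there are projections $(P_n)$ as in \eqref{Eq:QT}, and let $\fB$ be the algebra from Lemma \ref{L:alg}. Then, $\fD=\fB\cap\fB^*$ is a $\rC^*$-algebra, and $X\mapsto(P_nXP_n)$ defines a unital $*$-homomorphism
\[
\Theta:\fD\to\prod_nB(P_nH)\Big/\bigoplus_nB(P_nH).
\]
We will construct almost commuting unitary matrices whose invariant $\omega$ is both equal to $1$ and even.

The operator $W$ is normal with spectrum $\Gamma$, and its resolvents lie in $\fB$ by Lemma \ref{L:alg}. Since $\Gamma$ has zero area, the Hartogs--Rosenthal theorem gives $\rC^*(W)\subset\fD$. Next,
\[
Z^2-c(W)=S\oplus S^*\oplus(N_1^2-c(N_2))
\]
lies in $\fB$, and its third summand is unitary. Let $e$ and $e'$ be the constant function $1$ in the first and second copy of $H^2$, respectively. Adding the rank-one operator $\langle\,\cdot\,,e'\rangle e$ to $Z^2-c(W)$, we obtain a unitary $U\in\fB$. By Lemma \ref{L:alg}, we have $U\in\fD$.

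Let $b:\Gamma\to[0,1]$ be continuous, equal to $0$ where $\operatorname{Re}w\leq-1/2$ and to $1$ where $\operatorname{Re}w\geq1/2$. For $0\leq t\leq1$, put $V(t)=\exp(2\pi it\,b(W))$. Let $q$ be the projection onto $\bC e$. Then $Ub(W)U^*=b(W)+q$ and $b(W)q=0$, whence
\begin{equation}\label{Eq:jump}
UV(t)U^*V(t)^*=\exp(2\pi itq).
\end{equation}
Choose unitary matrices $(U_n)$ representing $u=\Theta(U)$. Put
\[
V_n(t)=\exp(2\pi it\,P_nb(W)P_n)\in B(P_nH)\quad\text{and}\quad V_n=V_n(1),
\]
so that $(V_n)$ represents $v=\Theta(V(1))$. For large $n$, let $q_n$ be the rank-one projection onto $\bC P_ne$. By \eqref{Eq:jump} and equicontinuity in $t$, the matrices
\[
R_n(t)=\kappa(U_n,V_n(t))\exp(-2\pi itq_n)
\]
satisfy $\sup_t\|R_n(t)-I\|\to0$. For large $n$, the function $t\mapsto\Tr\log R_n(t)$ is thus continuous. It vanishes at $0$, and its exponential is $\det R_n(t)=e^{-2\pi it}$. Evaluating at $t=1$, we find
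\begin{equation}\label{Eq:odd}
\omega(U_n,V_n)=-1,\quad\text{or equivalently}\quad\omega(U_n^*,V_n)=1.
\end{equation}

On the other hand, let $\chi:\Gamma\to[0,1]$ be continuous, supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. Put $X=Z\chi(W)\in\fB$. This operator vanishes on the first two summands in \eqref{Eq:pair}. Since $c=0$ on the support of $\chi$, we have
\[
X^*X=XX^*=\chi(W)^2,\quad X^2=U\chi(W)^2\quad\text{and}\quad X^*=XU^*.
\]
In particular, $X\in\fD$. Put $a=\Theta(\chi(W))$, and note that $a(v-1)=(v-1)a=v-1$.

Every square matrix has a polar decomposition with a unitary factor. Hence, there are unitary matrices $(X_n)$ representing an element $x$ such that $\Theta(X)=xa$. From $xa^2x^*=a^2$, we see that $x$ commutes with $a$. Since $X$ commutes with $V(1)$, we obtain
\[
x(v-1)=\Theta(X)(v-1)=(v-1)\Theta(X)=(v-1)x
\]
and
\[
x^2(v-1)=\Theta(X^2)(v-1)=u(v-1).
\]
Therefore $\|X_nV_n-V_nX_n\|\to0$, and the unitaries $Y_n=X_n^{-2}U_n$ satisfy
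\[
\|(Y_n-I)(V_n^*-I)\|=\|(Y_n-I)(V_n-I)\|\to0.
\]

Write $Y_n=\exp(iL_n)$, where $L_n$ is self-adjoint and $\|L_n\|\leq\pi$. For $|t|\leq1$ and every vector $\xi$, we have $\|(\exp(itL_n)-I)\xi\|\leq\|(Y_n-I)\xi\|$. It follows that both
\[
(\exp(itL_n)-I)(V_n-I)\quad\text{and}\quad(V_n-I)(\exp(itL_n)-I)
\]
tend to $0$ uniformly in $t$; for the second product, take adjoints. Thus, for large $n$, the function $\omega(\,\cdot\,,V_n)$ is defined along a path from $I$ to $Y_n$, and $\omega(Y_n,V_n)=0$. Lemma \ref{L:omega} now gives
\[
\omega(U_n,V_n)=\omega(X_n^2Y_n,V_n)=2\,\omega(X_n,V_n)\in2\bZ
\]
for large $n$, which contradicts \eqref{Eq:odd}.
\end{proof}

\end{document}
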